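\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Tridiagonal pencils beyond the elliptic beta integral]
{Tridiagonal pencils and biorthogonal rational functions beyond the elliptic beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a thirteen-parameter family of tridiagonal pencils whose rational eigenfunctions are given by single elliptic hypergeometric series. It contains the seven-parameter family of Spiridonov and Zhedanov. On an open set of parameters we find the continuous biorthogonality measure, and with it an extension of the elliptic beta integral that has six additional free parameters. The finite systems have product weights, which can be positive. We also determine all Jacobi pencils whose orthogonal polynomials are classical for generic values of the parameter.
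\end{abstract}

\keywords{Linear pencils, biorthogonal rational functions, elliptic beta integral, Askey--Wilson relations, $-1$ polynomials. AMS classification: 33D45, 33E20, 42C05}

\maketitle

\section{Introduction}

This paper presents a new family of exactly solvable spectral problems for pairs of tridiagonal matrices $L$, $M$. Its starting point is the two-parameter problem
\begin{equation}\label{two}
(L+\lambda M-xI)\vec q=0
\end{equation}
studied by Derevyagin, Vinet and Zhedanov \cite{DVZ}. With $\lambda$ frozen, \eqref{two} defines orthogonal polynomials in $x$. With $x$ frozen, it defines biorthogonal rational functions of $\lambda$ \cite{IM,Z99}. The stated aim of \cite{DVZ} is to recognize the orthogonal polynomials that carry this hidden biorthogonality. To make the problem tractable, $L$ and $M$ are there taken to be the two involutions that factor a CMV matrix, and the little and big $-1$ Jacobi polynomials are obtained. See \cite{CMMV,Der} for later work, and \cite{BMW,ER} for Askey--Wilson type pencils in probability and physics. We drop the assumption on $L$ and $M$.

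The benchmark on the rational side is the elliptic family of Spiridonov and Zhedanov \cite{SZ,SZ2}. It has seven parameters, the two bases included, and its continuous measure is Spiridonov's elliptic beta integral \cite{S01,S03}. It is still described as the most general explicitly known family of elliptic biorthogonal rational functions \cite{CLM}. Further parameters can be introduced by lengthening the series \cite{IRS}.

Our main result is that this family lies inside a family with \emph{thirteen} parameters, in which the series are no longer than before. In suitable coordinates, the diagonal coefficient of the elliptic hypergeometric recurrence is linear and the off-diagonal one is quadratic. Hence every line in the parameter space is a tridiagonal pencil. The Spiridonov--Zhedanov functions come from very special lines. We obtain the following.
\begin{itemize}
\item For generic lines, a closed formula for the solutions (Lemma \ref{series}), and a proof that the extra parameters are essential (Lemma \ref{new}).
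\item For an open set of lines, a continuous biorthogonality measure and an extension of the elliptic beta integral (Theorem \ref{beta}).
\item For the finite systems, explicit nodes and product weights (Theorem \ref{finite}), which are positive on an open set of real parameters.
\item A classification of the pencils \eqref{two} whose polynomials in $x$ are classical (Theorem \ref{class}). This answers the question of \cite{DVZ} for all infinite families that obey the Askey--Wilson relations, including those with $q=-1$.
\end{itemize}
The continuous measure is constructed near the Spiridonov--Zhedanov lines and for a prescribed finite range of degrees. We do not claim that the new functions satisfy a difference equation in $\lambda$.

Several ingredients are known. The recurrence is the elliptic hypergeometric equation \cite{SZ,S08}, with its potential written as for the van Diejen operator \cite{KMN}. That quotients like our parameter space are weighted projective spaces is Looijenga's theorem \cite{Loo}; we prove the little that we need. Letting hypergeometric parameters depend on the variable is the idea behind the Pollaczek polynomials \cite{Ism} and the beta integrals of \cite{GS}. The new steps are the restriction to arbitrary lines and the transfer of the measure to them.

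The plan is the following.

In Section 2, biorthogonality is reduced to rational interpolation.

In Sections 3 and 4, the recurrence is introduced and solved.

In Section 5, the pencils are defined and their parameters counted.

In Section 6, the continuous measure is constructed.

In Sections 7 and 8, the finite systems and their positivity are treated.

In Section 9, we return to \eqref{two} and to the $-1$ polynomials.

\section{Tridiagonal pencils and biorthogonal rational functions}

Let $b_n$ and $u_n\not\equiv0$ be polynomials in $\lambda$ of degrees at most $1$ and $2$. Let $P_n$ and $Q_n$ be the solutions of
\begin{equation}\label{rec}
P_{n+1}=b_nP_n-u_nP_{n-1},\qquad n\ge1,
\end{equation}
with $P_0=1$, $P_1=b_0$ and $Q_0=0$, $Q_1=1$. Put $U_n=u_1\cdots u_n$, so that
\begin{equation}\label{wr}
Q_{n+1}P_n-Q_nP_{n+1}=U_n .
\end{equation}
Write $u_n=\ell_n\ell_n^*$ with factors of degree at most $1$. Let $L+\lambda M$ be the tridiagonal matrix with entries $b_n$, $-\ell_n$, $-\ell_n^*$ in the positions $(n,n)$, $(n-1,n)$, $(n,n-1)$. Its leading minors are the $P_n$. Define
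\[
R_n=\frac{P_n}{\ell_1\cdots\ell_n},\qquad R_n^*=\frac{P_n}{\ell_1^*\cdots\ell_n^*},\qquad H_n=\sum_{k=n-1}^{n+1}R_k^*M_{kn},
\]
where indices outside the matrix are omitted. The following is a form of the standard theory \cite{IM,Z99}.

\begin{lemma}\label{bio}
Let $\mu$ be a compactly supported complex measure whose support contains no zero of $U_n$, and let $F(\lambda)=\int(\lambda-t)^{-1}d\mu(t)$. Suppose that the functions
\begin{equation}\label{Fl}
F_l=(P_lF-Q_l)/U_l,\qquad 0\le l\le n,
\end{equation}
are holomorphic off the support and are $O(\lambda^{-l-1})$ at infinity. Then
\begin{equation}\label{orth}
\int R_lH_j\,d\mu=\delta_{lj},\qquad 0\le l\le n,\quad 0\le j<n .
\end{equation}
Suppose instead that the pencil has size $N$, and that $P_N$ has $N$ simple zeros, none of them a zero of $U_{N-1}$. Then \eqref{orth} holds for $0\le l,j<N$, with the measure that has mass $Q_N/P_N'$ at each zero.
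\end{lemma}

\begin{proof}
Put $G_{lj}=F_lP_j\ell^*_{j+1}\cdots\ell_l^*$ for $j\le l$, and $G_{lj}=F_jP_l\ell_{l+1}\cdots\ell_j$ for $l\le j$. By \eqref{rec} and \eqref{wr}, $(G(L+\lambda M))_{lj}=\delta_{lj}$. The function $G_{lj}$ is $O(1/\lambda)$, and it differs from $R_lR_j^*F$ by a rational function with no pole on the support. Integrating around the support shows that $\lambda G_{lj}\to\int R_lR_j^*d\mu$ at infinity. This gives \eqref{orth}. In the finite case $F=Q_N/P_N$ and $G=(L+\lambda M)^{-1}$, and $P_NF_l$ is a minor of size $N-l-1$. So the same argument applies.
\end{proof}

\section{A universal elliptic recurrence relation}

Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions with quasi-periods $\pi$ and $\pi\tau$, all divided by one constant so that $\theta_1'(0)=1$. They vanish at $\omega_1=0$, $\omega_2=\pi/2$, $\omega_3=\pi(1+\tau)/2$, $\omega_4=\pi\tau/2$ respectively. Write
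\[
[x]=\theta_1(x),\qquad [x]_m=[x][x+h]\cdots[x+(m-1)h],\qquad \wp_r=-(\log\theta_r)'' ,\qquad\wp=\wp_1 .
\]
A sign $\pm$ in the argument of a theta or gamma function denotes the product over both signs. We use the classical formulas
\begin{equation}\label{wp}
\wp(a)-\wp(b)=\frac{[b\pm a]}{[a]^2[b]^2}
\end{equation}
and, for $r>1$,
\begin{equation}\label{half}
\theta_r(x)=C_re^{i\nu_rx}[x+\omega_r]=-C_re^{-i\nu_rx}[x-\omega_r],\qquad C_r^4=(-1)^re^{2i\nu_r\omega_r},
\end{equation}
where $\nu_1=\nu_2=0$ and $\nu_3=\nu_4=1$. An even theta function of order $2k$ is an even entire function with the multipliers of $[x]^{2k}$. Such a function is $[x]^{2k}$ times a polynomial of degree at most $k$ in $\wp(x)$. It is therefore a constant times a product of $k$ factors $[x\pm t]$.

Fix $\rho$ and $h$ such that $\rho,h,\pi,\pi\tau$ are linearly independent over $\mathbb Q$. Put
\[
w_n=\rho+nh,\qquad z_n=w_n+h/2 .
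\]
Fix also $\sigma$ with $[2\sigma]\ne0$; it only selects coordinates. For $X=(y_1,\dots,y_4,c,c')\in\C^6$ define
\[
V(w)=\sum_{r=1}^4y_r^2\wp_r(w),\qquad \cV(w)=[w\pm\sigma]\,(V(w)-c)+c'[w]^2,
\]
\begin{equation}\label{bu}
b_n=\sum_{r=1}^4y_r\frac{\theta_r(\rho)\theta_r(\sigma)}{\theta_r(w_n)\theta_r(w_{n+1})},\qquad
u_n=\frac{[w_n\pm\rho]}{[2w_n\pm h]}\,\cV(w_n).
\end{equation}
Give $y_r$ the weight $1$ and $c,c'$ the weight $2$. Then $b_n$, $u_n$, $P_n$, $Q_n$ are homogeneous polynomials in $X$ of weights $1$, $2$, $n$, $n-1$.

Let $W$ be the group of permutations and even sign changes of five coordinates. Let $\sQ\subset\mathbb Z^5$ be the lattice of vectors with even sum. These are the Weyl group and the root lattice of type $D_5$.

\begin{lemma}\label{Pi}
For $K\ne0$ and $t\in\C^5$ there is a unique $X=\Pi(K,t)$ with
\begin{equation}\label{param}
y_r=\frac{(-1)^{r-1}K}{2\theta_r(\sigma)}\prod_{k=1}^5\theta_r(t_k),\qquad \cV(w)=\frac{K^2}{[2w]^2}\prod_{k=1}^5[w\pm t_k].
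\end{equation}
The map $\Pi$ is holomorphic, invariant under $W$ and $\pi\sQ$, and onto $\C^6\setminus\{0\}$. If $\Pi(K,t)=\Pi(K',t')$, then $t'\in Wt+\pi\sQ+\pi\tau\sQ$.
\end{lemma}

\begin{proof}
Define $y$ and $\cV$ by \eqref{param}. By \eqref{half}, the even elliptic function $\cV(w)/[w\pm\sigma]$ has principal part $y_r^2(w-\omega_r)^{-2}$ at $\omega_r$. So $\cV-[w\pm\sigma]V$ is an even theta function of order $2$, and this determines $c$ and $c'$.

Conversely, let $X\neq0$. Then $[2w]^2\cV$ is a nonzero even theta function of order $10$. Thus $\cV$ has the form \eqref{param}, and the formula for each $y_r$ holds up to sign. The $t_k$ are unique up to order, signs and periods. Replace one $t_k$ by $-t_k$, $t_k+\pi$ or $t_k+\pi\tau$, and adjust $K$ so that $\cV$ is unchanged. Up to an overall sign, this multiplies $y$ by
\[
(-,+,+,+),\qquad(-,-,+,+),\qquad(-,+,+,-)
\]
respectively. Together with $K\to-K$ these three vectors form a basis of the group $\{\pm\}^4$. This proves surjectivity.

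If no $y_r$ vanishes, it also shows that $X$ is preserved only when each of the three operations is used an even number of times. If $y_r=0$, then some $t_k$ is congruent to $\omega_r$. The reflection of that coordinate about its own value fixes $t$, and its sign vector changes only $y_r$. So the parities can be corrected in this case too.
\end{proof}

\section{Solution by elliptic hypergeometric series}

For $e_1+\dots+e_7=3g+2h$, with some $e_k=-nh$, write
\[
{}_{12}V_{11}(g;e_1,\dots,e_7)=\sum_{m=0}^n\frac{[g+2mh]}{[g]}\frac{[g]_m}{[h]_m}\prod_{k=1}^7\frac{[e_k]_m}{[g+h-e_k]_m}.
\]
The terms are unchanged when $g$ and the $e_k$ are shifted by periods in a way that preserves the linear relation. Given $(K,t)$, put
\[
d=h+\tfrac12\Big(\rho+\sum_kt_k\Big),\qquad g=z_0+d-h,\qquad d_k=d-\tfrac h2-t_k,
\]
\[
A(z)=K\,\frac{[z+z_0][d-h-z]}{[2z][2z+h][d+z]}\prod_{k=1}^5[z+\tfrac h2+t_k].
\]

\begin{lemma}\label{series}
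For generic $(K,t)$, at $X=\Pi(K,t)$,
\begin{equation}\label{V}
P_n=A(z_0)\cdots A(z_{n-1})\;{}_{12}V_{11}(g;z_0-z_n,z_0+z_n,d_1,\dots,d_5).
\end{equation}
\end{lemma}

\begin{proof}
Let $b(z)=\sum_ry_r\theta_r(\rho)\theta_r(\sigma)/\theta_r(z\pm h/2)$ and
\[
\mathcal Df(z)=A(z)f(z+h)+A(-z)f(z-h)-b(z)f(z).
\]
We have $b(z_n)=b_n$, $A(z_{n-1})A(-z_n)=u_n$ and $A(-z_0)=0$. So it suffices to show that the series, as a function of $z=z_n$, satisfies $\mathcal Df(z_n)=0$.

Both $A$ and $b$ have the multipliers of $[z]^{-2}$. By \eqref{half}, as $w=z+h/2\to\omega_r$ both are asymptotic to
\[
\frac{(-1)^{r-1}K\,\theta_r(\rho)\prod_k\theta_r(t_k)}{2\,\theta_r(w)\,\theta_r(\omega_r-h)} .
\]
Let $f$ be an even elliptic function that is regular at the points in question. Then $f(z+h)=f(z)$ when $[2z+h]=0$, so $\mathcal Df$ has no pole where $[2z\pm h]=0$. It has none where $[2z]=0$ either, because an even elliptic function has no simple pole at a half-period.

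Take $f_m=[z_0\pm z]_m/[d\pm z]_m$ and $\tilde f_m=[z_0\pm z]_m/[d\pm z]_{m+1}$. Then
\[
A(z)f_m(z+h)=\frac{K\prod_k[z+\frac h2+t_k]}{[2z][2z+h]}\cdot\frac{[z_0+z]_{m+1}[z_0-h-z]_m}{[d+z]_{m+1}[d-z]_{m-1}} .
\]
Hence, for $m\ge1$, the function $\mathcal Df_m\cdot[d\pm z]_{m+1}/[z_0\pm z]_{m-1}$ is an even theta function of order $2$. For $m=0$ the function $[d\pm z]\mathcal Df_0$ is constant. In either case
\begin{equation}\label{bid}
\mathcal Df_m=E_m\tilde f_m+E_m'\tilde f_{m-1}.
\end{equation}
Only the term $A(z)f_m(z+h)$ contributes to the residue at $z=-d-mh$ and to the value at $z=z_{m-1}$. These give
\[
E_m=K\frac{[d-z_0][g+mh]}{[g+2mh]}\prod_k[d_k+mh],\qquad
E_m'=-K\frac{[d-z_0][mh]}{[g+2mh]}\prod_k[w_m+t_k].
\]
The series in \eqref{V} is $\sum\gamma_mf_m(z_n)$, where $\gamma_0=1$ and $\gamma_mE_m+\gamma_{m+1}E'_{m+1}=0$. So $\mathcal D\sum_{m\le n+1}\gamma_mf_m$ is a multiple of $\tilde f_{n+1}$, which vanishes at $z_0,\dots,z_n$.
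\end{proof}

\section{From lines in the parameter space to pencils}

A \emph{line} is a map $X(\lambda)$ in which the $y_r$ are polynomials of degree at most $1$ and $c,c'$ are polynomials of degree at most $2$. By \eqref{bu}, every line gives a recurrence \eqref{rec}, and so a tridiagonal pencil. Its solution is \eqref{V}, where now the $\wp(t_k)$ are the roots of a quintic with coefficients quadratic in $\lambda$.

A line has $14$ coefficients. M\"obius transformations of $\lambda$ and rescaling remove $4$ of them. With $\rho,h,\tau$ this leaves $13$ parameters.

The known functions arise as follows. For $s=(K_0,t_1,t_2,t_3,\eta)$ put
\begin{equation}\label{SZ}
X(s,\Lambda)=\Pi\big(K_0/[\xi]^2,\;t_1,t_2,t_3,\eta+\xi,\eta-\xi\big),\qquad\Lambda=\wp(\xi).
\end{equation}
By \eqref{wp} this is a line in the variable $\Lambda$, and the zeros of $u_n$ are $\wp(w_n+\eta)$ and $\wp(w_n-\eta)$. The series \eqref{V} is then the Spiridonov--Zhedanov function, with the seven parameters $t_1,t_2,t_3,\eta,\rho,h,\tau$. We call \eqref{SZ} an \emph{SZ line}.

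The poles of the rational functions are the zeros of the $u_n$. The three coefficients of $u_n(\lambda)$ define a point $[u_n]$ of the projective plane.

\begin{lemma}\label{new}
For an SZ line the points $[u_n]$ lie on a conic. For a generic line they are infinitely many points of an irreducible quintic, and they determine the line up to rescaling and the signs of the $y_r$.
\end{lemma}

\begin{proof}
Write $[2w]^2[w]^{-10}\cV=\sum_{k=0}^2\lambda^kv_k(\wp(w))$, where $\deg v_k\le5$. Then $[u_n]$ is the value of $(v_0:v_1:v_2)$ at $\wp(w_n)$. For an SZ line the $v_k$ have a common factor of degree $3$.

In general, $v_0$ and $v_2$ can be prescribed arbitrarily by Lemma \ref{Pi}, so they are generically coprime of degree $5$. The $v_k$ are generically linearly independent, since the $y_r(\lambda)^2$ span all quadratics. As $5$ is prime, $(v_0:v_1:v_2)$ is birational onto a quintic. Its values at the infinitely many points $\wp(w_n)$ determine it, and hence determine $\cV$ up to a constant factor.
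\end{proof}

Thus the six extra parameters are essential. A generic member is not a Spiridonov--Zhedanov system in another variable or normalization.

\section{An extension of the elliptic beta integral}

Let $\im h>0$, $p=e^{2\pi i\tau}$, $q=e^{2ih}$, and
\[
\vartheta(x)=-2i(p;p)_\infty^2e^{ix}[x],\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}e^{-2ix}}{1-p^jq^ke^{2ix}} .
\]
Then $\Gamma(x+h)=\vartheta(x)\Gamma(x)$ and $\Gamma(x)\Gamma(\pi\tau+h-x)=1$. For $\im a_k>0$ put
\[
I(a;f)=\frac{(p;p)_\infty(q;q)_\infty}{2\pi}\int_0^\pi f(\zeta)\,\frac{\prod_k\Gamma(a_k\pm\zeta)}{\Gamma(\pm2\zeta)}\,d\zeta .
\]
We use three published results \cite{S01,S03,R10}. See also \cite[Section 3]{BR1} and \cite[Section 3]{BR2}.

\smallskip
(S1) If $a_1+\dots+a_6=\pi\tau+h$, then $I(a;1)=\prod_{j<k}\Gamma(a_j+a_k)$.

\smallskip
(S2) Suppose in addition that $a_5-lh$ and $a_6-(l-1)h$ have positive imaginary parts. Let $\tilde R_l(\zeta)$ be the ${}_{12}V_{11}$ with $g=a_1-a_5$ and the seven parameters
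\[
-lh,\quad \pi\tau+lh-a_5-a_6,\quad a_1+\zeta,\quad a_1-\zeta,\quad h-a_5-a_j\ \ (j=2,3,4).
\]
Then $I(a;\tilde R_lf)=0$ for $f=\wp_4(\zeta)^j\big/\prod_{k=1}^{l-1}(\wp_4(\zeta)-\wp_4(a_6-kh))$ and $0\le j<l$.

\smallskip
(S3) If $a_1+\dots+a_8=2\pi\tau+2h$, then $I(a;1)$ continues meromorphically in $a$. Let $B$ be a set of four indices and $2\delta=\pi\tau+h-\sum_{k\in B}a_k$. Put $a'_k=a_k+\delta$ for $k\in B$ and $a_k'=a_k-\delta$ otherwise. Then $I(a;1)=I(a';1)\prod\Gamma(a_j+a_k)$, where the product is over the pairs $j<k$ lying both in $B$ or both outside $B$.

\smallskip
Fix $n\ge1$. Put $T=\pi\im\tau$ and $\rho'=\rho+\pi\tau$, and assume that
\begin{equation}\label{dom}
\im(\rho'+h)>0,\qquad \im(\rho'+nh)<T/2 .
\end{equation}
Fix a point $s^0$ with $K_0\ne0$ and with $t_1,t_2,t_3,\eta$ real. Assume that none of $2\eta$, $2t_j$, $t_j+t_k$, $t_j-t_k$ ($j\neq k$) lies in $\pi\mathbb Z$. For $s$ near $s^0$ define
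\begin{gather*}
2a_1=\rho'+h+t_1+t_2+t_3,\qquad 2a_2=\rho'+h-t_1-t_2+t_3,\\
2a_3=\rho'+h+t_1-t_2-t_3,\qquad 2a_4=\rho'+h-t_1+t_2-t_3,\\
a_5=\tfrac{\pi\tau}2-\rho'-\eta,\qquad a_6=\tfrac{\pi\tau}2-\rho'+\eta .
\end{gather*}
With $C=16(p;p)_\infty^8e^{2i(\rho'+h)}\vartheta(2\rho'+h)$, set
\[
\Omega(\zeta;s)=\frac{C\,(p;p)_\infty(q;q)_\infty}{2\pi K_0\,\vartheta(\zeta+\frac{\pi\tau}2)^2}\cdot
\frac{\prod_{k=1}^6\Gamma(a_k\pm\zeta)}{\Gamma(\pm2\zeta)\prod_{j<k\le6}\Gamma(a_j+a_k)} .
\]
By \eqref{dom} this is holomorphic in $s$ for real $\zeta$. Let $S=\wp_4([0,\pi])$. This is an arc, and its complement in the sphere is the image under $\wp$ of the strip $|\im\xi|<T/2$.

\begin{lemma}\label{coord}
The map $(s,\Lambda)\mapsto X(s,\Lambda)$ is biholomorphic on a neighbourhood of $\{s^0\}\times S$.
\end{lemma}

\begin{proof}
It is injective on $\{s^0\}\times S$, because $y$ is a nonconstant affine function of $\Lambda$. So it suffices to prove local injectivity. Let $t^0$ correspond to a point of this set. By Lemma \ref{Pi} and discreteness, two nearby points with the same image are related by an element of $W\ltimes(\pi\sQ+\pi\tau\sQ)$ that fixes $t^0$.

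The coordinates $t^0_4$ and $t^0_5$ have imaginary parts $T/2$ and $-T/2$. By the choice of $s^0$, the element therefore acts trivially on $t_1,t_2,t_3$. It can then only change each of $\eta$ and $\xi$ by a sign and a period. It fixes $\eta$, since $2\eta^0$ is not a period. So the two points have the same $t_1,t_2,t_3,\eta,\Lambda$, and hence the same $K_0$.
\end{proof}

Let $X(\lambda)$ be any line whose $14$ coefficients are close to those of $X(s^0,\lambda)$. By Lemma \ref{coord}, on a fixed neighbourhood of $S$ we can write
\[
X(\lambda)=X(s(\lambda),\Lambda(\lambda)),
\]
with $s(\lambda)$ close to $s^0$ and $\Lambda(\lambda)$ close to the identity. Concretely, these functions are found by factoring $\cV$ as in \eqref{param}. For $0\le\zeta\le\pi$ define $\lambda_\zeta$ by $\Lambda(\lambda_\zeta)=\wp_4(\zeta)$.

\begin{theorem}\label{beta}
Assume \eqref{dom}. For every line sufficiently close to $X(s^0,\lambda)$,
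\begin{equation}\label{main}
\int_0^\pi R_l(\lambda_\zeta)H_j(\lambda_\zeta)\,\frac{\Omega(\zeta;s(\lambda_\zeta))}{\Lambda'(\lambda_\zeta)}\,d\zeta=\delta_{lj},\qquad 0\le l\le n,\quad0\le j<n .
\end{equation}
Moreover, if $\alpha$ is a zero of $u_1$, then
\begin{equation}\label{newbeta}
\int_0^\pi\frac{\Omega(\zeta;s(\lambda_\zeta))}{\Lambda'(\lambda_\zeta)\,(\alpha-\lambda_\zeta)}\,d\zeta=\frac1{b_0(\alpha)} .
\end{equation}
\end{theorem}

On an SZ line the function $s(\lambda)$ is constant, and \eqref{newbeta} is the elliptic beta integral (S1). In general, the parameters of the gamma functions move with the integration variable.

\begin{proof}
Let $D$ be the set of all $(K,t)$ with $K\ne0$, $t=(t_1,t_2,t_3,\eta+\xi,\eta-\xi)$, $|\im\xi|<T/2$, and $t_1,t_2,t_3,\eta$ close to their values at $s^0$. Put $a_7=\frac{\pi\tau}2+\xi$ and $a_8=\frac{\pi\tau}2-\xi$. Then $\Gamma(a_7\pm\zeta)\Gamma(a_8\pm\zeta)=1/\vartheta(a_7\pm\zeta)$. By \eqref{wp}, and with $K=K_0/[\xi]^2$,
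\begin{equation}\label{F}
F:=\frac CK\,\frac{I(a_1,\dots,a_8;1)}{\prod_{j<k\le6}\Gamma(a_j+a_k)}=\int_0^\pi\frac{\Omega(\zeta;s)\,d\zeta}{\Lambda-\wp_4(\zeta)} .
\end{equation}
The first expression is holomorphic on $D$. Define $F_l$ by \eqref{Fl}. It is homogeneous of degree $-l-1$ in $K$.

\smallskip
\emph{Step 1: $F_0,\dots,F_n$ are holomorphic on $D$.}
Fix $s$ and work on its SZ line. Apply (S2) to $(a_1,\dots,a_5,a_6-h)$, with $\xi=\zeta+\frac{\pi\tau}2$. The series $\tilde R_l$ is the one in \eqref{V}. Indeed, its parameter $g$ is shifted by $\pi\tau$, its parameters $z_0+z_l$ and $d_4$ by $2\pi\tau$ and $\pi\tau$, and the others agree. The prefactor in \eqref{V} is proportional to $\prod_{k=1}^l(\Lambda-\wp(w_k+\eta))$. The weight in (S2) is proportional to $\Omega/(\wp_4(\zeta)-\wp(w_1-\eta))$. Thus (S2) says that
\[
\tilde F_l(\Lambda):=\int_0^\pi\frac{P_l}{U_l}(\wp_4(\zeta))\,\frac{\Omega\,d\zeta}{\Lambda-\wp_4(\zeta)}=O(\Lambda^{-l-1}),\qquad l\le n .
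\]
Note that $U_n$ has no zero on $S$, by \eqref{dom}.

The function $\tilde Q_l=P_lF-U_l\tilde F_l$ is a polynomial in $\Lambda$, and its degree is less than $l$. For $1\le l<n$ the polynomial $\tilde Q_{l+1}-b_l\tilde Q_l+u_l\tilde Q_{l-1}$ has degree at most $l$ and is divisible by $U_l$. So it vanishes. Also $\tilde Q_0=0$. The constant $\tilde Q_1$ equals the value of $b_0F$ at the zero of $u_1$ where $t_4=-\rho'-h$.

At that point $a_7=a_5-h$. Put $x_k=a_k+a_5-h$ for $k\le4$, so that $\sum x_k=-2w_1-4\eta$. Then (S1) gives
\[
F=\frac{C}{K\,\vartheta(2\rho'+h)\prod_k\vartheta(x_k)} .
\]
To find $b_0$, first replace $(t_4,t_5)$ by $(t_4+\pi\tau,t_5-\pi\tau)$. Then $A(z_0)=A(-z_0)=0$, and \eqref{bid} with $m=0$ gives $b_0=-E_0/[d\pm z_0]=K\prod_k[x_k]$. Undoing the shift, we obtain
\[
b_0=p\,e^{-4i(\eta+\rho'+h)}K\prod_k[x_k]=\frac{Ke^{-2i(\rho'+h)}}{16(p;p)_\infty^8}\prod_k\vartheta(x_k).
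\]
Hence $\tilde Q_1=1$. Therefore $\tilde Q_l=Q_l$ and $F_l=\tilde F_l$ for $l\le n$. This proves the claim for $\xi\ne0$. At $\xi=0$ it is clear, because there $U_n\neq0$.

\smallskip
\emph{Step 2: $F$ is invariant under $W$ and $\pi\sQ$.}
We regard $F$ as a meromorphic function of $t\in\C^5$. Permutations and even sign changes of $t_1,t_2,t_3$ permute $a_1,\dots,a_4$. The exchange of $t_4$ and $t_5$ exchanges $a_7$ and $a_8$.

The exchange of $t_3$ and $t_4$ is the map $a\mapsto a'$ of (S3), with $B=\{1,2,5,8\}$ and $2\delta=t_4-t_3$. Let $\{j,k,l,m\}$ be $B$ or its complement. Then $\Gamma(a_j'+a_k')=1/\Gamma(a_l+a_m)$, while the sums $a_j+a_k$ with exactly one index in $B$ do not change. So the denominator in \eqref{F} absorbs the factors in (S3).

These maps generate $W$. Finally, $F$ is invariant under $\xi\to\xi+\pi$, and the $W$-conjugates of this shift generate $\pi\sQ$.

\smallskip
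\emph{Step 3: the $F_l$ are holomorphic functions of $X\in\Pi(D)$.}
On $D$ we have $|\im t_j|+|\im t_k|<T$ for $j\ne k$. Every nonzero vector of $\sQ$ has two coordinates whose absolute values add up to at least $2$. By Lemma \ref{Pi}, two points of $D$ with the same image therefore satisfy $t'\in Wt+\pi\sQ$. They also have the same $K$, since $y\ne0$ on $D$.

By Step 2, each $F_l$ is constant on the fibres of $\Pi|_D$. This map has discrete fibres and acts between manifolds of equal dimension. So it is open, and $F_l$ descends to a holomorphic function of $X$, homogeneous of weight $-l-1$.

\smallskip
\emph{Step 4: restriction to a line.}
Outside a neighbourhood of $S$, the line $X(s^0,\lambda)$ lies in the open cone $\Pi(D)$. After rescaling by $1/\lambda$, this is true at $\lambda=\infty$ as well. By compactness the same holds for all nearby lines. Inside the neighbourhood, $X(\lambda)\in\Pi(D)$ whenever $\Lambda(\lambda)\notin S$. Consequently $F_l(X(\lambda))$ is holomorphic off the arc $\{\lambda_\zeta\}$, and it is $O(\lambda^{-l-1})$ at infinity.

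Let $\mu$ be the measure on this arc that appears in \eqref{main}. Near the arc, \eqref{F} gives
\[
F(X(\lambda))-\int\frac{d\mu(t)}{\lambda-t}
=\int_0^\pi\left(\frac{\Omega(\zeta;s(\lambda))}{\Lambda(\lambda)-\Lambda(\lambda_\zeta)}-\frac{\Omega(\zeta;s(\lambda_\zeta))}{\Lambda'(\lambda_\zeta)(\lambda-\lambda_\zeta)}\right)d\zeta .
\]
The poles at $\lambda=\lambda_\zeta$ cancel. So the left side is entire. It vanishes at infinity, and hence is zero. Now Lemma \ref{bio} gives \eqref{main}, and the regularity of $F_1$ at $\alpha$ gives \eqref{newbeta}.
\end{proof}

\section{The finite case}

Let $\sigma=w_N$ and $c'=0$. Then $u_N=0$, and we keep the block of size $N$. The lines now have $11$ coefficients. With $\rho,h,\tau$ this gives $10$ parameters, against $6$ for the finite Spiridonov--Zhedanov systems. For $N\ge10$ the poles again determine a generic line up to rescaling and signs, since a rational function of degree $4$ is fixed by nine values.

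Introduce the dual couplings
\[
\hat y=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}y
\]
and the functions
\[
\hat V(v)=\sum_r\hat y_r^2\wp_r(v),\qquad \phi(w,v)=\sum_ry_r\frac{\theta_r(w+2v)}{\theta_r(w)[2v]} .
\]
The next identity is known from the theory of elliptic Dunkl operators \cite{Cha}.

\begin{lemma}\label{dual}
$\phi(w,v)\phi(w,-v)=V(w)-\hat V(v)$.
\end{lemma}

\begin{proof}
The left side is even and elliptic in each variable. Shifting $v$ by $\omega_r$ has the effect of multiplying $y$ by the signs in the $r$-th row of the matrix. The same is true of the right side. The two sides have the same principal parts at $w=\omega_r$ and at $v=0$, and hence at every $v=\omega_r$. So their difference is a quadratic form in $y$ with constant coefficients. It is invariant under the four sign changes, and is therefore diagonal. It vanishes when $y$ is a coordinate vector, by \eqref{wp} and the formula $\sum_r\wp_r(v)=4\wp(2v)$.
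\end{proof}

\begin{theorem}\label{finite}
Put $v_j=(\frac{N-1}2-j)h$. Then
\begin{equation}\label{det}
P_N=\kappa\prod_{0\le j<(N-1)/2}[2v_j]^2\big(\hat V(v_j)-c\big),
\end{equation}
where $\kappa=1$ for even $N$ and $\kappa=\sum_ry_r$ for odd $N$. Regard $\kappa$ as the factor with $j=(N-1)/2$. On the zero set of the $j$-th factor,
\begin{equation}\label{wt}
Q_N=\frac{(-1)^{N-1}[h]_{N-1}}{[2\rho+2h]_{N-1}}\prod_{n=1}^j[2w_n]^2(V(w_n)-c)\prod_{n=j+1}^{N-1-j}[2w_n]\,\phi(w_n,-v_j).
\end{equation}
Consider any line on which $P_N$ has $N$ simple zeros, none of them a zero of $U_{N-1}$. Then the functions $R_l$ and $H_j$ are biorthogonal on the roots of the factors in \eqref{det}, each of degree at most $2$. The weights are the products $Q_N/P_N'$.
\end{theorem}

\begin{proof}
Take $t_5=w_N$, $2v=t_1+\dots+t_4$ and $\Phi(w)=K\prod_{k\le4}[w+t_k]$. By \eqref{param},
\[
c'=0,\qquad\Phi(w)\Phi(-w)=[2w]^2(V(w)-c).
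\]
By \eqref{half}, the residue of $\Phi(w)/[2w]$ at $\omega_r$ is $y_re^{-2i\nu_rv}$.

If $[2v]\ne0$, comparing residues and multipliers gives $\Phi(w)=[2w]\phi(w,v)$. Then $c=\hat V(v)$ by Lemma \ref{dual}, and every $y\ne0$ arises in this way by Abel's theorem. If $v=0$, then $\Phi(w)/[2w]=\phi_0+\sum y_r\theta_r'/\theta_r$. Here $y$ is subject only to $\sum y_r=0$, and varying the constant $\phi_0$ gives all values of $c$. So $v=v_j$ parametrizes a dense part of the zero set of the $j$-th factor.

Write $\{k\}=[2\rho+kh]$ and $\varepsilon=d-z_N=d_5=v-v_0$. Then
\begin{equation}\label{An}
A(z_{n-1})=\frac{\{n\}\{N+n\}\,\Phi(w_n)\,[\varepsilon+(N-n)h]}{\{2n-1\}\{2n\}\,[d+z_{n-1}]} .
\end{equation}
In \eqref{V} with $n=N$, the factor $[d_5]_m$ cancels $[d-z_N]_m$, and the prefactor contains $[\varepsilon]_N$. So $P_N=0$ at $\varepsilon=-jh$, that is, at $v=v_j$. Since $P_N$ has weight $N$, \eqref{det} holds up to a constant.

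To find the constant, take $y=(1,0,0,0)$ and $2v=w_0+w_N+h$. Then $d=2v+h/2$ and $\Phi(h/2-d)=0$, so the series equals $1$. Formula \eqref{An} gives
\[
P_N=\prod_{n=1}^N\frac{[2w_n]}{[2v]}=\prod_{j=0}^{N-1}\frac{[2v-2v_j]}{[2v]} .
\]
Here $\hat V(v)=\wp(2v)$. Pairing $j$ with $N-1-j$ and using \eqref{wp}, we get \eqref{det}.

Next take $n=N-1$ in \eqref{V}. The $m$-th term, with the prefactor, contains $[\varepsilon]_N/[\varepsilon+mh]$. So only $m=j$ survives as $\varepsilon\to-jh$. Put $j'=N-1-j$, so that $d=z_{j'+1}$ in the limit. The prefactor divided by $[\varepsilon+h]_{N-1}$, and the series multiplied by it, tend respectively to
\[
\frac{\{2N-1\}\prod_{n=1}^{N-1}\Phi(w_n)}{\{N\}\prod_{k=j'+2}^{N+j'}\{k\}},\qquad
[h]_{N-1}\frac{\prod_{k=j'+2}^N\{k\}}{\prod_{k=N+j'+1}^{2N-1}\{k\}}\cdot\frac{\prod_{n=j'+1}^{N-1}\Phi(-w_n)}{\prod_{n=1}^j\Phi(w_n)} .
\]
Hence
\[
P_{N-1}=\frac{[h]_{N-1}}{[2\rho+Nh]_{N-1}}\prod_{n=j+1}^{N-1}\Phi(w_n)\prod_{n=j'+1}^{N-1}\Phi(-w_n).
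\]
On the other hand, by \eqref{bu},
\[
U_{N-1}=\frac{(-1)^{N-1}[h]_{N-1}^2}{[2\rho+Nh]_{N-1}[2\rho+2h]_{N-1}}\prod_{n=1}^{N-1}\Phi(w_n)\Phi(-w_n).
\]
By \eqref{wr}, $Q_N=U_{N-1}/P_{N-1}$. This is \eqref{wt}, because $\Phi(-w)=[2w]\phi(w,-v)$ when $[2v]\neq0$. The last assertion follows from Lemma \ref{bio}.
\end{proof}

\begin{remark}
The simplest new case has $N$ even, $y$ constant and $c=\lambda^2$. Then $Q_N/P_N$ is a Thiele type continued fraction in $c$. Its interpolation points $V(w_n)$ and its poles $\hat V(v_j)$ are values of elliptic functions of order eight along arithmetic progressions. For the elliptic grids of \cite{SZ} the order is two.
\end{remark}

\section{Positive weights}

Let $\tau$ be imaginary and $N\ge2$. Let $\rho$ and $h$ be real, with $0<Nh<\rho$ and $\rho+2Nh<\pi/2$. All four $\theta_r$ are positive on $(0,\pi/2)$. For $0<n<N$, the coefficient $u_n$ is a positive multiple of $c-V(w_n)$.

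Suppose that all $y_r>0$. Then $\phi(w_n,v_0)>0>\phi(w_n,-v_0)$, so $V(w_n)<\hat V(v_0)$ by Lemma \ref{dual}. At $c=\hat V(v_0)$ we have $\varepsilon=0$. Then \eqref{V} and \eqref{An} give $P_1,\dots,P_{N-1}>0$ and $P_N=0$. By \eqref{rec}, the ratios $P_{n+1}/P_n$ with $n\ge1$ increase when the positive numbers $u_n$ decrease. Hence $P_1,\dots,P_N>0$ whenever
\begin{equation}\label{pos}
y_r>0,\qquad\max_{0<n<N}V(w_n)<c<\hat V(v_0).
\end{equation}

Take a real line whose leading coefficients satisfy \eqref{pos}. Choose the constant term of $c(\lambda)$ so large that $u_1,\dots,u_{N-1}$ are positive on $\mathbb R$. Such lines form a nonempty open set. We can take $\ell_n^*=\overline{\ell_n}$ on $\mathbb R$. Then $L$ and $M$ are Hermitian, and $M>0$ because its leading minors are the leading coefficients of the $P_n$.

The off-diagonal entries of the pencil do not vanish on $\mathbb R$. So its eigenvalues are real and simple, and each eigenvector has a nonzero first entry. The weights are the residues of $((L+\lambda M)^{-1})_{00}$, and are therefore positive.

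Finally, write $M=B^\dagger B$ with $B$ lower bidiagonal. Since $\int R_l\overline{R_j}\,d\mu=(M^{-1})_{lj}$, the functions $B_{nn}R_n+B_{n,n-1}R_{n-1}$ are orthonormal.

\section{From elliptic pencils to Askey--Wilson and $-1$ Jacobi pencils}

Let $\tau\to i\infty$ in Section 7. Then $\wp_3,\wp_4\to0$, and the terms of $b_n$ with $r=3,4$ tend to $y_3+y_4=:-x$. So $x$ enters only through the diagonal, and we recover \eqref{two} with the $q$-Racah recurrence coefficients. The factors in \eqref{det} become the conics
\[
x^2-2xY\cos2v_j+Y^2-c\sin^22v_j,\qquad Y=y_1+y_2,
\]
for any linear $y_1(\lambda),y_2(\lambda)$ and any quadratic $c(\lambda)$. We now find all infinite pencils of classical type. The notation below is independent of the elliptic sections.

Let $J$ be an infinite tridiagonal matrix with diagonal entries $b_n$ and with $u_n=J_{n-1,n}J_{n,n-1}\ne0$. Call $J$ \emph{classical}, with \emph{dual spectrum} $(\kappa_n)$, if the $\kappa_n$ are distinct and $D=\operatorname{diag}(\kappa_n)$ satisfies the Askey--Wilson relations \cite{Z91,TV}
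\begin{align*}
D^2J-\beta DJD+JD^2-\gamma^*(DJ+JD)-\delta^*J&=\gamma D^2+\omega D+\eta^*,\\
J^2D-\beta JDJ+DJ^2-\gamma(JD+DJ)-\delta D&=\gamma^*J^2+\omega J+\eta
\end{align*}
for some constants. This covers the infinite families of the Askey and $q$-Askey schemes, and the Bannai--Ito and $-1$ Jacobi polynomials. Affine changes of $J$ or $D$ preserve the property. Comparing entries, with $u_0=0$, the relations amount to
\begin{gather}
\kappa_{n+1}-\beta\kappa_n+\kappa_{n-1}=\gamma^*,\label{a1}\\
(\kappa_n-\kappa_{n-1})(\kappa_n-\kappa_{n+1})\,b_n=\gamma\kappa_n^2+\omega\kappa_n+\eta^*,\label{a2}\\
\begin{split}(\kappa_n-\kappa_{n+2})&u_{n+1}+(\kappa_n-\kappa_{n-2})u_n\\
&=(\gamma^*+(\beta-2)\kappa_n)b_n^2+(2\gamma\kappa_n+\omega)b_n+\delta\kappa_n+\eta\end{split}\label{a3}
\end{gather}
for $n\ge0$. Here \eqref{a1} also defines $\kappa_n$ for $n<0$. The remaining entries, in positions $(n,n\pm1)$ of the second relation, follow from the difference of two consecutive equations \eqref{a2}.

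\begin{theorem}\label{class}
{\rm(a)} Fix distinct numbers $\kappa_n$, $n\geq0$, satisfying \eqref{a1}. Choose any polynomials $b_0,b_1,b_2$ of degree at most $1$ and $u_1,u_2$ of degree at most $2$ in $\lambda$. Then \eqref{a2} and \eqref{a3} have a unique solution, and it defines a tridiagonal pencil.

{\rm(b)} Suppose that a tridiagonal pencil $L+\lambda M$ is classical for uncountably many $\lambda$. Then either it is one of the pencils in {\rm(a)}, or
\begin{equation}\label{exc}
b_n=b(\lambda),\qquad u_n=A(\lambda)n^2+B(\lambda)n+C(\lambda)(1-(-1)^n),
\end{equation}
where $\deg b\le1$, the degrees of $A,B,C$ are at most $2$, and $B/A$ is not constant.

In both cases the pencil is classical for all but countably many $\lambda$, provided that no $u_n$ vanishes identically.
\end{theorem}

\begin{proof}
(a) Equations \eqref{a2} with $n=0,1,2$ determine $\gamma,\omega,\eta^*$. Equations \eqref{a3} with $n=0,1$ then determine $\delta,\eta$. It follows recursively that $b_n$ is linear in $b_0,b_1,b_2$, and that $u_n$ is a quadratic form in these plus a linear form in $u_1,u_2$.

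(b) Let $k$ be the countable field generated by the coefficients of all $b_n$ and $u_n$. Choose a classical value $\lambda_0$ that is transcendental over $k$. Choose a derivation $\partial$ of $\C$ with $\partial k=0$ and $\partial\lambda_0=1$. At $\lambda_0$ we have $\partial^2b_n=\partial^3u_n=0$.

Suppose that we find a dual spectrum at $\lambda_0$ with $\partial\kappa_n=0$. Since $\lambda_0$ is transcendental over $\ker\partial$, the formulas of (a) then hold identically in $\lambda$, and we are done.

Up to an affine change, $\kappa_n$ is one of
\[
n,\qquad (n+s)^2,\qquad(-1)^n(n+s),\qquad q^{-n}+sq^n,
\]
where $q$ is not a root of unity. Only the cases $\partial q\ne0$ and $\partial s\ne0$ need attention. If $b_n$ is constant for $n\ge1$, we shift it to $0$, and then $\gamma=\omega=\eta^*=0$. Multiplying \eqref{a3} by $\kappa_{n+1}-\kappa_{n-1}$ and summing gives
\begin{equation}\label{a4}
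(\kappa_{n+1}-\kappa_{n-1})(\kappa_n-\kappa_{n-2})u_n=\mathrm{const}-\delta\kappa_n\kappa_{n-1}-\eta(\kappa_n+\kappa_{n-1})
\end{equation}
for $n\ge1$. If $b_0=0$, this holds for $n=0$ as well.

\emph{Case $\partial q\ne0$.} For $n\ge1$ we have $b_n=f(q^n)$ with $f(\chi)$ rational. Then $\partial^2b_n$ is a polynomial in $n$ with coefficients rational in $q^n$. The coefficient of $n^2$ is $(\partial q/q)^2(\chi\,d/d\chi)^2f$. The sequences $n$ and $q^n$ are algebraically independent, so $f$ is constant. The same argument applied to \eqref{a4} shows that $u_n=u$ is constant for $n\ge2$.

Equations \eqref{a2} and \eqref{a3} with $n=0,1$ now reduce to
\begin{gather*}
(\kappa_0-\kappa_{-1})b_0=0,\qquad(\kappa_1-\kappa_{-1})(u_1-u)=0,\\
(\kappa_0-\kappa_2)(u_1-u)-(\kappa_0-\kappa_{-2})u=(\beta-2)\kappa_0b_0^2 .
\end{gather*}
Hence $(b_0^2,u_1)$ is $(0,2u)$, $(u,u)$ or $(0,u)$. These are the Chebyshev polynomials. As Jacobi polynomials, they also admit the dual spectra $n^2$, $(n+\frac12)^2$ and $(n+1)^2$ respectively.

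\emph{Case $\partial s\neq0$, with $\partial q=0$ if $q$ occurs.} Now all $\kappa_n$ with $n\in\mathbb Z$ are distinct. Let $f$ be a rational function of $n$ or $q^n$, and suppose that $\partial^3$ kills infinitely many of its values. Letting $\partial$ act on the coefficients, we get $\partial^3f=0$. So $f$ has no pole at a point $\chi_0$ with $\partial\chi_0\ne0$, because $\partial$ raises the order of such a pole. The zeros of the differences $\kappa_n-\kappa_{n-1}$ and $\kappa_n-\kappa_{n-2}$ are points of this kind. There are three subcases.

If $\kappa_n=q^{-n}+sq^n$, then \eqref{a2} makes $b_n$ constant. Next, \eqref{a4} makes $u_n$ constant for $n\ge0$. This contradicts $u_0=0\ne u_1$.

If $\kappa_n=m^2$ with $m=n+s$, then \eqref{a2} gives $b_n=b''m^2+b'$. The right side of \eqref{a3} is an even polynomial in $m$ with top term $-6b''^2m^4$. Summing as above, we find that $16m(m-1)u_n$ is an even polynomial in $m-\frac12$ with top term $4b''^2m^6$. So $u_n$ is an even polynomial in $m-\frac12$ with top term $\frac14b''^2m^4$. Therefore $2(u_{n+1}-u_n)-b_n\,db_n/dn$ is linear in $n$. This says that \eqref{a2} and \eqref{a3} also hold with the dual spectrum $\kappa_n=n$.

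If $\kappa_n=(-1)^n(n+s)$, we treat even and odd $n$ separately. By \eqref{a2}, $b_n=\gamma/4$ for all $n$. After shifting this to $0$, equation \eqref{a3} reads
\[
-2(u_{n+1}-u_n)=\delta(n+s)+\eta(-1)^n .
\]
Here $\delta\ne0$, because $u_2\neq0$. This gives \eqref{exc} with $B/A=2s-1$. The numbers $A,B,C$ are rational linear combinations of $u_1,u_2,u_3$, so the identity extends to all $\lambda$.

Read backwards, the last computation shows that \eqref{exc} is classical for all but countably many $\lambda$. For the pencils in (a) this is clear.
\end{proof}

Thus every $3\times3$ tridiagonal pencil extends uniquely to a solution of the Askey--Wilson relations with a prescribed dual spectrum. The big $-1$ Jacobi pencil of \cite{DVZ} is one instance, with $\kappa_n=(-1)^n(n+s)$ and $s$ fixed. The only classical pencils whose dual spectrum is forced to move are those in \eqref{exc}. They too belong to $q=-1$: their polynomials are the symmetric Bannai--Ito polynomials.

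\end{document}
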